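\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{xpar}[theorem]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Eqc}{\mathbf{E}_{\mathrm{qc}}}
\newcommand{\Efin}{\mathbf{E}_{\mathrm{fin}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cl}[1]{\overline{\{#1\}}}

\begin{document}

\title[Effective descent without quasi-compactness]
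{Effective descent of \'etale morphisms\\ without quasi-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Rydh and Gabber, \'etale morphisms descend effectively along quasi-compact universal submersions. We drop quasi-compactness. Over a noetherian base of finite dimension, we determine all morphisms of universal effective descent. Over any noetherian base, we determine all morphisms that are of effective descent for constructible sheaves after every noetherian base change. For morphisms locally of finite type, the second property is equivalent to the lifting of certain valuations with value group $\Z^2$. We also exhibit a universal submersion onto the affine plane, locally of finite type, along which \'etale double covers do not descend. Thus a question of Grothendieck has a negative answer in general.
\end{abstract}

\maketitle

\section*{Introduction}

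Grothendieck proved that a universally submersive morphism $f\colon X\to S$ is a morphism of descent for \'etale morphisms, and asked whether the descent is effective \cite[Exp.~IX, Cor.~3.3 and the comment after it]{SGA1}. Rydh proved effectiveness for finitely presented \'etale morphisms when $f$ is quasi-compact and universally subtrusive, and for all \'etale morphisms when $f$ is universally open and surjective \cite[Thms.~5.17, 5.19]{Ryd}. Bhatt and Mathew treated finite \'etale covers and constructible complexes along arc-covers \cite[\S5]{BM}. The strongest known result for all \'etale sheaves is due to Gabber: they descend along every quasi-compact universal submersion \cite[Thm.~1.5]{HS}. Among quasi-compact morphisms this is optimal, since open subsets have to descend.

In each of these results, locally on $S$, a quasi-compact open subset of $X$ is already a covering. The definition of a submersion has no such requirement, and in this paper we treat arbitrary morphisms. It turns out that a universal submersion need not be of effective descent. On the other hand, $f$ can be of universal effective descent although no quasi-compact open subset of $X$ is a covering.

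\subsection*{Universal effective descent}
Say that a valuation ring over $S$ \emph{lifts} to an $S$-scheme $U$ if some extension of it maps to $U$ over $S$. Let $S$ be affine, noetherian and of finite dimension. Our first main result, Theorem~\ref{T:universal}, is that an arbitrary morphism $f\colon X\to S$ is of universal effective descent for \'etale morphisms if and only if the following two conditions hold, where $U$ runs through the quasi-compact open subsets of $X$.
\begin{itemize}
\item[(S)] Every sequence of valuation rings of rank $\le1$ over $S$ has a subsequence whose terms all lift to the same $U$.
\item[(C)] Let $M$ be a set and let $s_U\colon f(U)\to M$ be functions, any two of which differ at only finitely many common points. Then there is a function $S\to M$ which differs from each $s_U$ at only finitely many points.
\end{itemize}
The answer is the same for constructible sheaves, for finite \'etale covers and for double covers. The sufficiency comes from Theorem~\ref{T:general}, which holds over any base and has Gabber's theorem as a special case. Already over $\Spec\Z$ we obtain morphisms of universal effective descent that are not coverings in the arc-topology, cf.\ Example~\ref{E:Z}.

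\subsection*{Noetherian base change}
If only noetherian base changes are allowed, then constructible sheaves descend along more morphisms. Theorem~\ref{T:noeth} characterizes them, again with no hypothesis on $f$. For $S$ noetherian and $f$ locally of finite type, the outcome is as follows.
\begin{itemize}
\item $f$ is of effective descent for constructible sheaves after every noetherian base change if and only if the toric valuations of two-dimensional regular local rings lift to $X$, cf.\ Theorem~\ref{T:toric}. These valuations have value group $\Z^2$, whereas universal subtrusiveness asks that all valuations lift.
\item $f$ is of effective descent after every base change if and only if it is universally subtrusive, cf.\ Theorem~\ref{T:converse}.
\end{itemize}
The first condition neither implies nor follows from universal submersiveness, cf.\ Examples~\ref{E:plane} and~\ref{E:space}. Example~\ref{E:plane} is the negative answer to Grothendieck's question.

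\subsection*{Methods}
We use Gabber's theorem as an input. The use of products of valuation rings comes from \cite{BS,BM}. The link of a local ring is a variant of the normalized Berkovich link, cf.~\cite{Fan}. Countability properties like those in Section~\ref{S:val} were studied by Favre and Poineau \cite{Fav,Poi}. Families as in (C) are known in set theory as coherent families, cf.~\cite{MP}. The role of dimension two is reminiscent of the lifting of two-step ultrafilter convergence in the descent theorem of Reiterman and Tholen \cite{RT}. Over a non-noetherian base we obtain only a sufficient condition.

\subsection*{Terminology and assumptions}
We write $\E$ for the fibered category of \'etale sheaves of sets, that is, of \'etale algebraic spaces with no separation condition. The subcategories $\Eqc$ and $\Efin$ consist of the constructible sheaves and of the finite \'etale covers. A \emph{double cover} is a $\Z/2$-torsor. A \emph{v-cover} is a quasi-compact universally subtrusive morphism. An \emph{extension} of valuation rings is an injective local homomorphism. A valuation ring is \emph{a.i.c.} if its fraction field is algebraically closed. DVR stands for discrete valuation ring; fields are excluded.

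Effective descent is Zariski local, so \emph{throughout $S=\Spec A$ is affine}. Replacing $X$ by the disjoint union of an affine open covering changes neither the descent data nor any of our conditions. We do so, and \emph{$U,U'$ always denote finite unions of these affine schemes}. A subscript such as in $f_T$ or $U_V$ denotes base change.

\section{Descent data}

In this section, we describe descent data by their stalks and sections. We then give a criterion for effectiveness and a construction of twisted descent data.

\begin{theorem}[Gabber, {\cite[Thm.~1.5]{HS}}]\label{T:gabber}
A universally submersive morphism of affine schemes is of universal effective $\E$-descent.
\end{theorem}

\begin{xpar}\label{X:facts}
Let $V$ be a valuation ring over $S$. We recall the following facts.
\begin{enumerate}[(a)]
\item $V$ lifts to $U$ if and only if $U_V\to\Spec V$ is universally subtrusive, if and only if the specialization from the generic point to the closed point lifts to $U_V$ \cite[Prop.~2.7]{Ryd}. So if $V$ has rank one and does not lift to $U$, then both fibers of $U_V$ are open and closed.
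\item A surjection which is quasi-compact or locally of finite presentation is universally submersive in the constructible topology. It is universally submersive if its base changes to valuation rings are submersive \cite[Prop.~1.6, Thm.~2.8~(ii)]{Ryd}.
\item For a prime $\p\subset V$, the morphism $\Spec V_\p\amalg\Spec V/\p\to\Spec V$ is universally submersive \cite[Cor.~33]{Pic}.
\end{enumerate}
\end{xpar}

\begin{definition}
An affine $S$-scheme $Y$ is \emph{bounded} if $U_Y\to Y$ is universally submersive for some $U$. A family of valuation rings over $S$ is \emph{bounded} if one $U$ serves for all of them. For valuation rings of rank $\le1$, this means that they all lift to one $U$.
\end{definition}

\begin{xpar}\label{X:data}
If $Y$ is bounded, then $f_Y$ is of universal effective $\E$-descent by Theorem~\ref{T:gabber} and \cite[Prop.~5.6]{Ryd}. A descent datum $F$ for $f$ is therefore the same as a system of sheaves $F_Y$ on the bounded schemes $Y$, compatible with pull-back. In particular, the category of descent data depends only on the class of bounded schemes.

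Let $f$ be surjective. Then spectra of fields are bounded, so $F$ has a stalk $F_{\bar y}$ at every geometric point $\bar y\to S$. A \emph{pointwise section} of $F$ over an $S$-scheme $Y$ is a choice of $s(\bar y)\in F_{\bar y}$ for all geometric points of $Y$, compatible with $Y$-morphisms between them. It is a \emph{section} if its pull-back to every bounded $Y'\to Y$ is a section of $F_{Y'}$. Pointwise sections of a sheaf are defined in the same way.
\end{xpar}

\begin{lemma}\label{L:pointwise}
Let $Y'\to Y$ be submersive after every \'etale base change, and let $G$ be a sheaf on $Y$. A pointwise section $s$ of $G$ which becomes a section over $Y'$ is a section.
\end{lemma}
\begin{proof}
For $Y_1\to Y$ \'etale and $t\in G(Y_1)$, the locus $\{s=t\}\subseteq Y_1$ has open preimage in $Y'\times_YY_1$, so it is open. These loci form an \'etale covering of $Y$, and the sections $t$ on them glue.
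\end{proof}

\begin{proposition}\label{P:criterion}
Assume that $f_Y$ is submersive for every affine \'etale $Y\to S$.
\begin{enumerate}[\upshape(i)]
\item $f$ is a morphism of $\E$-descent.
\item A descent datum $F$ is effective if every element of every stalk is the value of a section over an \'etale neighborhood.
\item A subobject of an effective descent datum is effective.
\item Assume that these $f_Y$ are also submersive in the constructible topology. If $f^*G$ is constructible, then so is $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from Lemma~\ref{L:pointwise}. For (ii), let $G$ be the sheaf of sections of $F$ on the \'etale site of $S$. The locus where two sections over $Y$ agree has open preimage in $X_Y$, so it is open. Hence $f^*G\to F$ is injective on stalks, and it is surjective by hypothesis. If $F\subseteq f^*H$, then for the same reason the locus where a local section of $H$ lies in $F$ is open. Thus (iii) follows from (ii).

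For (iv), consider the maps $Y\to G$ with $Y$ affine and \'etale over $S$. The locus where such a map is surjective on stalks has constructible preimage in $X$, so it is constructible. These loci form a directed covering of $S$, as the stalks are finite. Hence some $Y\to G$ is surjective. The open subset $Y\times_GY\subseteq Y\times_SY$ is constructible for the same reason, so $G$ is of finite presentation.
\end{proof}

\begin{xpar}[Twisting]\label{X:twist}
Let $f$ be surjective and let $T$ be an affine $S$-scheme. Let $Y_U\to U_T$ be affine v-covers, which are the identities unless we say otherwise. Suppose given functions $h_U\colon|Y_U|\to\Z/2$ such that $h_U-h_{U'}$ is locally constant on $Y_U\times_TY_{U'}$ for all $U,U'$. These differences form a cocycle. By \ref{X:data} they define a descent datum of double covers for $f_T$, the \emph{twist} by $(h_U)$.

The twist is trivial if and only if there is a function $h\colon|T|\to\Z/2$ such that $h-h_U$ is locally constant on $Y_U$ for every $U$. Indeed, if the cocycle is the coboundary of locally constant functions $g_U$, then the functions $h_U-g_U$ agree on the fiber products and so come from $|T|$.

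Let $T'\to T$ be such that $f_{T'}$ is of descent for double covers and all $h_U$ are locally constant over $T'$. If the twist descends to a double cover of $T$, then this cover is trivial over $T'$. Moreover, any $h$ as above is locally constant on $T'$, because it defines an automorphism of the trivial descent datum.
\end{xpar}

\begin{lemma}\label{L:lift}
If $f$ is of descent for double covers after base change to every field, then $f$ is surjective. If the same also holds over a valuation ring $V$ of rank one, then $V$ lifts to $X$.
\end{lemma}
\begin{proof}
The empty covering of a field is not of descent. If $V$ does not lift, then by \ref{X:facts}(a) the indicator function of the closed fiber is an automorphism of the trivial double cover of $X_V$. It respects the descent datum and does not descend.
\end{proof}

The first assertion also holds for $\E$, $\Eqc$ and $\Efin$. For a surjection, effective descent for any of these categories implies effective descent for double covers: the involution descends, and being a torsor can be checked on stalks.

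\section{The space of valuations}\label{S:val}

In this section, we recall the compact space of valuations and show that, over a noetherian base, its topology is controlled by sequences.

\begin{xpar}
Let $\Val(S)$ be the set of valuation rings over $S$ up to extension. Each class is represented by a valuation ring of the residue field at a prime $\p\subset A$, its \emph{support}. The divisibility relation embeds $\Val(S)$ as a closed subset of $\{0,1\}^{A\times A}$, so it is a profinite space. The limit of a family $(V_d)_{d\in D}$ along an ultrafilter $\mu$ is the class of the ultraproduct $V_\mu$. Lifting and boundedness depend only on classes. Taking ultraproducts shows that the classes which lift to $U$ form a closed set.
\end{xpar}

\begin{xpar}[Products]\label{X:products}
Let $V_d$, $d\in D$, be a.i.c.\ valuation rings with fraction fields $K_d$ and residue fields $k_d$. We call $T=\Spec\prod V_d$ a \emph{product scheme}. Every affine scheme has a v-cover by a product scheme, cf.~\cite[Lem.~6.2]{BS}. The space of components of $T$ is the space $\beta D$ of ultrafilters, and the component $T_\mu$ is $\Spec V_\mu$. Its generic point $\eta_\mu$ and its closed point $\xi_\mu$ are the points $\mu$ of $\Spec\prod K_d$ and $\Spec\prod k_d$. The local rings of $T$ are strictly henselian, with algebraically closed residue fields.

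If a closed subscheme $T'\subseteq T$ meets every component, then $\Gamma(T,G)=\Gamma(T',G)$ for every sheaf $G$. Indeed, the two direct images on $\beta D$ both have stalk $G_{\xi_\mu}$ at $\mu$. Similarly, every double cover of $T$ is trivial.
\end{xpar}

By Abhyankar's inequality \cite{Abh}, if $A$ is noetherian then a point of $\Val(S)$ centered at $x$ has rational rank at most $\dim\cO_{S,x}$. In particular, it has finite rank and countable value group.

\begin{lemma}\label{L:tower}
Let $A$ be noetherian and let $V\in\Val(S)$ have support $\p$. There are finitely generated $A/\p$-algebras $A_1\subseteq A_2\subseteq\dots\subseteq V$ and open and closed neighborhoods $C_1\supseteq C_2\supseteq\cdots$ of $V$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item For $W\in C_n$, the map $A\to W$ extends to $A_n$. The center $c_n(W)\in\Spec A_n$ is continuous in $W$ for the constructible topology.
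\item $V$ is the union of the local rings $R_n=(A_n)_{c_n(V)}$.
\item Every sequence $W_n\in C_n$ with $c_n(W_n)=c_n(V)$ converges to $V$.
\end{enumerate}
If $V$ is not a field, then (iii) applies to any DVRs $W_n$ of $\kappa(\p)$ dominating $R_n$.
\end{lemma}
\begin{proof}
We may assume that $\p=0$. For each of the countably many values $\gamma$ of nonzero elements of $A$, choose $b_\gamma\in A$ of value $\gamma$ and finitely many generators $a_{\gamma j}$ of the ideal $A\cap b_\gamma V$. If $a/b\in V$ and $b$ has value $\gamma$, then $a/b_\gamma$ and $b/b_\gamma$ lie in $A[a_{\gamma j}/b_\gamma]$, and the latter is a unit of $V$. Adjoining the $a_{\gamma j}/b_\gamma$ successively gives rings $A_n$ satisfying (ii).

Write $A_n=A[a_{n1}/b_n,\dots,a_{nr_n}/b_n]$ with $b_n\mid b_{n+1}$. If $V$ is not a field, arrange that $b_1$ lies in its smallest nonzero prime. Let $C_n$ be the set of $W$ in which $b_n$ is nonzero and divides every $a_{nj}$. This gives (i). A cluster point $W$ of a sequence as in (iii) lies in every $C_n$ and has center $c_n(V)$. So there is a local homomorphism $V\to W$. It does not kill $b_1$, so it is an extension. Thus $V$ is the only cluster point.
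\end{proof}

\begin{corollary}\label{C:open}
If $A$ is noetherian and $U\to S$ is of finite type, then the points of $\Val(S)$ which lift to $U$ form an open set.
\end{corollary}
\begin{proof}
Let $V$ lift to $U$. It is the filtered union of the rings $A_n[1/g]$ with $g\notin c_n(V)$. By \ref{X:facts}(a) and \cite[Thm.~6.4]{Ryd}, $U\to S$ becomes universally subtrusive over one of them. Then all $W\in C_n$ with $g\notin c_n(W)$ lift.
\end{proof}

\begin{lemma}\label{L:sequence}
Let $Z$ be an affine scheme whose space is noetherian and whose points have finite height. If $B\subseteq Z$ is not pro-constructible, then there are a point $\zeta\notin B$ and distinct points $x_n\in B\cap\cl\zeta$ such that each proper closed subset of $\cl\zeta$ contains only finitely many $x_n$. In particular, $x_n\to\zeta$ in the constructible topology.
\end{lemma}
\begin{proof}
A point $\zeta$ is in the constructible closure of $B$ if and only if $B\cap\cl\zeta$ is dense in $\cl\zeta$. Choose such a $\zeta\notin B$ with $\cl\zeta$ minimal. Let $B'$ be the set of points of $B\cap\cl\zeta$ with no proper generization in that set. Heights being finite, $B'$ is dense in $\cl\zeta$, hence infinite. Let $Z'\subsetneq\cl\zeta$ be closed. By minimality, the generic points of the closure of $B'\cap Z'$ lie in $B$. Each point of $B'\cap Z'$ is a specialization of one of them, hence equal to it. So $B'\cap Z'$ is finite, and any sequence of distinct points of $B'$ will do.
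\end{proof}

\begin{proposition}\label{P:sequential}
Let $A$ be noetherian and $E\subseteq\Val(S)$. If every sequence in $E$ has a cluster point in $E$, then $E$ is closed.
\end{proposition}
\begin{proof}
Let $V\in\overline E$ and use Lemma~\ref{L:tower}. Every sequence in $c_n(E\cap C_n)$ has a cluster point in that set, so the set is pro-constructible by Lemma~\ref{L:sequence}. It therefore contains $c_n(V)$. We get a sequence in $E$ converging to $V$, and so $V\in E$.
\end{proof}

\section{Universal effective descent}

In this section, we prove an effective descent theorem over an arbitrary base. We then show that its hypotheses are necessary over a noetherian base of finite dimension. Give each $f(U)$ the constructible topology, in which it is profinite, and consider the following conditions.
\begin{itemize}
\item[(T)] The map $\coprod\Sigma\to\Val(S)$, where $\Sigma$ runs through the closed bounded subsets, is a topological submersion.
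\item[(P)] Let $M_U$ be sheaves with nonempty stalks on the spaces $f(U)$, with compatible isomorphisms $M_{U'}|_{f(U)}\cong M_U$ for $U\subseteq U'$. Then $\varprojlim_U\Gamma(f(U),M_U)\neq\emptyset$.
\end{itemize}
A sheaf with nonempty stalks on a profinite space has a global section, and every section over a closed subset extends to one. So (P) holds if $f(U)=S$ for some $U$. Both conditions hold if some $U\to S$ is universally submersive.

\begin{theorem}\label{T:general}
Let $S$ be any affine scheme. If $f\colon X\to S$ satisfies \textup{(T)} and \textup{(P)}, then $f$ is universally submersive and of universal effective descent for $\E$, $\Eqc$ and $\Efin$.
\end{theorem}
\begin{proof}
Let $T=\Spec\prod_DV_d$ be a product scheme over $S$. For $Y\to T$ and an open or closed subset $N\subseteq\beta D$, let $Y_N$ be the preimage of $N$. For a closed bounded set $\Sigma$, let $[\Sigma]\subseteq\beta D$ be its preimage under the continuous map $\mu\mapsto V_\mu$. Every valuation ring over $T_{[\Sigma]}$ factors through a component, so $T_{[\Sigma]}$ is bounded by \ref{X:facts}(b).

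\emph{Step 1: submersiveness.} Let $Q\to\Val(S)$ be a continuous map from a compact Hausdorff space. The product of the submersion in (T) with $Q$ is a submersion, by Whitehead's theorem. Restricting to the graph, which is closed, we see that the preimages of the sets $\Sigma$ determine the topology of $Q$. Apply this to an affine $T$-scheme $Y$ with its constructible topology. As specializations in $Y$ take place within the fibers over $\beta D$, we conclude that
\begin{equation}\label{E:submersion}
\textstyle\coprod_\Sigma T_{[\Sigma]}\to T
\end{equation}
is universally submersive for both the constructible and the Zariski topology. Hence so is $f_T$. Taking for $T$ a v-cover of $S$, we see that so is $f$.

By Proposition~\ref{P:criterion}, $f$ is of universal $\E$-descent and constructibility descends along its base changes. Finiteness then descends by \cite[Prop.~1.7]{Ryd}. Every affine $S$-scheme has a v-cover by a product scheme, and effectiveness can be checked on such a cover by Theorem~\ref{T:gabber} and \cite[Prop.~5.7]{Ryd}. So it remains to show that a descent datum $F$ for $f_T$ is effective. By Proposition~\ref{P:criterion}(iii) we may add a point to $F$ and assume that its stalks are nonempty.

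\emph{Step 2: a section in the constructible topology.} Let $t\in T_\mu$ and $e\in F_t$. As $T_\mu$ is bounded and has strictly henselian local rings, $e$ extends to a section over $Y_\mu$ for some principal open neighborhood $Y\subseteq T$ of $t$.

Let $Y^c\to Y$ be the universal absolutely flat scheme \cite{Oli}. It has the same points and residue fields as $Y$, and carries the constructible topology. Its closed subscheme $Y^c(U)$ lying over $f(U)$ is bounded, because $U$ is faithfully flat over it after base change. So $F$ gives an ordinary sheaf on the profinite space $Y^c(U)$.

Let $M_U$ be the sheaf on $f(U)$ whose sections over $O$ are the sections of $F$, over the preimage of $O$ in $Y^c(U)$, which agree with $e$ at the points of $Y_\mu$. By compactness, the stalk of $M_U$ at $x$ is the set of such sections over the fiber $Y^c_x$. It is nonempty and independent of $U$. Thus (P) gives a pointwise section $s$ of $F$ over $Y$ which equals $e$ on $Y_\mu$ and is a section over every $Y^c(U)$.

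\emph{Step 3: continuity.} Let $N$ be the set of $\nu\in\beta D$ such that $s$ is a section over $Y_\nu$. It contains $\mu$. Let $\nu\in N\cap[\Sigma]$. As $F$ is a sheaf on $Y_{[\Sigma]}$, the section $s|_{Y_\nu}$ extends to a section $s'$ over $Y_O$ for an open and closed neighborhood $O$ of $\nu$ in $[\Sigma]$. Now $Y_O$ lies over some $f(U)$, so the locus where $s\neq s'$ is compact in the constructible topology. It misses $Y_\nu$, so it is empty after shrinking $O$.

Thus $N\cap[\Sigma]$ is open in $[\Sigma]$, and $s$ is a section over $Y_{N\cap[\Sigma]}$. By Step~1 the set $N$ is open. By Lemma~\ref{L:pointwise} and \eqref{E:submersion}, $s$ is a section over the neighborhood $Y_N$ of $t$. We conclude by Proposition~\ref{P:criterion}(ii).
\end{proof}

Conditions (S) and (C) of the introduction make sense over any base, and they are always necessary.

\begin{proposition}\label{P:necessary}
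If $f$ is of universal effective descent for double covers, then \textup{(S)} and \textup{(C)} hold.
\end{proposition}
\begin{proof}
(S) Suppose that $(V_n)$ has no bounded subsequence. Replacing a field $k$ by $k[[t]]$ and passing to extensions, we may assume that each $V_n$ is a.i.c.\ of rank one. Each $V_n$ lifts by Lemma~\ref{L:lift}, and the set $J_U$ of indices $n$ such that $V_n$ lifts to $U$ is finite. Let $T=\Spec\prod V_n$, and let $h_U$ be the pull-back to $U_T$ of the indicator function of $\{\xi_n:n\in J_U\}$. By \ref{X:facts}(a), $h_U-h_{U'}$ is locally constant on $U_T\times_TU'_T$.

The twist descends to a double cover of $T$, which is trivial by \ref{X:products}. Let $h$ be as in \ref{X:twist}. Since $V_n$ lifts, we have $h(\eta_n)\neq h(\xi_n)$ for all $n$. The $h_U$ are locally constant over $\Spec\prod K_n$, over $\Spec\prod k_n$, and over $T_\mu$ for a nonprincipal ultrafilter $\mu$. Hence so is $h$. The first two give $h(\eta_\mu)\neq h(\xi_\mu)$, and the third gives $h(\eta_\mu)=h(\xi_\mu)$.

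(C) Let $(s_U)$ be given. Put $Q=(\Z/2)^M$ and regard elements of $M$ as coordinate functions $Q\to\Z/2$. Let $B_x$ be the ring of locally constant functions $Q\to\kappa(x)$. Let $T$ be the spectrum of the $A$-algebra $A\oplus\bigoplus_{x\in S}B_x$ obtained by adjoining a unit to $\bigoplus B_x$. As a set, $T$ is the disjoint union of the closed subscheme $S$ and the open and closed subschemes $Q_x=\Spec B_x$, each homeomorphic to $Q$. Moreover, $S$ is the limit of the schemes $T^J=T\setminus\bigcup_{x\in J}Q_x$ for finite $J$.

Let $h_U$ be $s_U(x)$ over $Q_x$ for $x\in f(U)$, and zero over $S$. The difference $h_U-h_{U'}$ is supported over finitely many $Q_x$, so it is locally constant. The twist descends to a double cover of $T$. This cover is trivial over each $Q_x$ and over $S$, hence over some $T^J$, hence over $T$.

Let $h$ be as in \ref{X:twist}. It is locally constant on $S$, so after subtracting the pull-back of $h|_S$ we may assume that $h|_S=0$. Then $h-h_U$ is locally constant on $U_T$ and zero over $S$, so it is zero over some $T^J$. Therefore $h|_{Q_x}=s_U(x)$ for all $x\in f(U)\setminus J$. The required function sends $x$ to $h|_{Q_x}$ when this is a coordinate function, and to an arbitrary element otherwise.
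\end{proof}

\begin{theorem}\label{T:universal}
Let $S$ be noetherian of finite dimension and let $f\colon X\to S$ be any morphism. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $f$ is of universal effective descent for $\E$, for $\Eqc$ and for $\Efin$.
\item $f$ is of universal effective descent for one of these, or for double covers.
\item $f$ satisfies \textup{(S)} and \textup{(C)}.
\item $f$ satisfies \textup{(T)} and \textup{(P)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Only (iii)$\implies$(iv) remains. Let $r\ge\max(1,\dim S)$. Every $V\in\Val(S)$ has a chain of primes $0=\p_0\subseteq\dots\subseteq\p_r=\m_V$ whose subquotients $(V/\p_{j-1})_{\p_j}$ have rank $\le1$. Given a sequence in $\Val(S)$, we apply (S) $r$ times to get a subsequence whose subquotients all lift to one $U$. Every ultraproduct of its terms then has a chain of $r$ subquotients lifting to $U$. By \ref{X:facts}(c), the closure of the subsequence is bounded.

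In particular, the closed bounded sets cover $\Val(S)$. If $E$ meets each of them in a closed set, then every sequence in $E$ has a cluster point in $E$. So (T) follows from Proposition~\ref{P:sequential}.

For (P), let $S_n=\{x:\dim\cl x\ge n\}$. It is closed in the constructible topology, and the points of $S_n\setminus S_{n+1}$ are isolated in it. We construct compatible sections of the $M_U$ over $f(U)\cap S_n$ by descending induction on $n$, starting from $S_{r+1}=\emptyset$. Extend the given section over $f(U)\cap S_{n+1}$ to a section $s_U$ over $f(U)\cap S_n$. The locus where $s_U$ and $s_{U'}$ differ is compact and consists of isolated points, so it is finite.

Apply (C) to the $s_U$, viewed as functions to the disjoint union of the stalks and extended by a constant outside $S_n$. We get a function $s$ on $S_n\setminus S_{n+1}$ which differs from each $s_U$ at finitely many points. Where $s(x)$ is not in the stalk at $x$, replace it by an element of that stalk; this creates no new differences. Changing a section at finitely many isolated points gives a section, so $s$ completes the induction step.
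\end{proof}

\section{Descent after noetherian base change}

In this section, $S$ is noetherian of any dimension and $f$ is arbitrary. We determine when constructible sheaves descend after every noetherian base change.

\begin{xpar}[Links]\label{X:link}
Let $(R,\m)$ be a noetherian local ring over $S$. Its \emph{link} $L(R)$ is the set of semivaluations $w\colon R\to[0,\infty]$ with $\min w(\m)=1$, with the topology of pointwise convergence. Each $w$ defines a valuation ring of rank one over $R$.

Let $\Val^\circ(R)\subseteq\Val(\Spec R)$ be the open and closed set of $V$ with $0\neq\m V\neq V$. If $\m V=gV$, then $V^\flat=(V/\bigcap_ng^nV)_{\sqrt{gV}}$ has rank one and defines a point $\lambda(V)\in L(R)$. We have $\lambda(V)(a)>t$ if and only if $a^q\in\m^pV$ for some $p/q>t$, and $\lambda(V)(a)<t$ if and only if $a^q\notin\m^pV$ for some $p/q<t$. So $\lambda$ is continuous. An $R$-homomorphism $V\to W$ between members of $\Val^\circ(R)$ induces an extension $V^\flat\to W^\flat$, so that $\lambda(V)=\lambda(W)$.

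Let $L_U(R)$ be the set of points of $L(R)$ which lift to $U$. It is the image under $\lambda$ of a closed set, hence compact. A function from $\bigcup_UL_U(R)$ to a discrete set is \emph{admissible} if it is continuous on each $L_U(R)$.
\end{xpar}

\begin{theorem}\label{T:noeth}
Let $S$ be noetherian and let $f\colon X\to S$ be any morphism. Then $f_T$ is of effective $\Eqc$-descent for every locally noetherian $T\to S$ if and only if the following hold.
\begin{itemize}
\item[\textup{(N0)}] Every DVR over $S$ lifts to $X$.
\item[\textup{(N1)}] If $R$ is a Dedekind domain over $S$ with infinitely many maximal ideals, then infinitely many of its local rings lift to one $U$.
\item[\textup{(N2)}] If $R$ is a complete normal noetherian local ring over $S$, then every admissible function for $R$ is constant.
\end{itemize}
\end{theorem}

We begin with the necessity.

\begin{lemma}\label{L:N2}
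Let $R$ be a normal noetherian local domain over $S$. Assume that $f$ is of descent for double covers over all fields and DVRs, and of effective descent for double covers over $T=\Spec R$. Then every admissible function $\sigma$ for $R$ is constant.
\end{lemma}
\begin{proof}
We may assume that $\sigma$ takes values in $\Z/2$. Choose v-covers $Y_U\to U_T$ by product schemes. On a component $\Spec V_\mu$ of $Y_U$ with $V_\mu\in\Val^\circ(R)$, let $h_U$ be $\sigma(\lambda(V_\mu))$ at the points over $\m$. At all other points of $Y_U$, let $h_U$ be zero. Admissibility shows that $h_U$ is constructible.

Let $W$ be a valuation ring over $Y_U$. By \ref{X:link}, the difference between the values of $h_U$ at its closed and generic points is $\sigma(\lambda(W))$ if $W\in\Val^\circ(R)$, and zero otherwise. This does not depend on $U$. So $h_U-h_{U'}$ is constructible and constant under specialization, that is, locally constant.

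The twist descends to a double cover of $T$. It is trivial at the generic point $\eta$, hence trivial as $R$ is normal. Let $h$ be as in \ref{X:twist}. The $h_U$ vanish over the punctured spectrum, so $h$ is constant along every DVR there. Thus $h$ is constant on the punctured spectrum, and $\sigma(w)=h(\m)-h(\eta)$ for every $w$ that lifts.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{T:noeth}]
Lemmas~\ref{L:lift} and~\ref{L:N2} give (N0) and (N2). Suppose that (N1) fails for $T=\Spec R$. Let $h_U$ be the pull-back of the indicator function of the finite set of closed points whose local rings lift to $U$. By \ref{X:facts}(a) we can form the twist. It descends to a generically trivial, hence trivial, double cover. Let $h$ be as in \ref{X:twist}, with $h(\eta)=0$. By (N0), $h=1$ at all closed points. Since $h$ is constructible on each $U_T$, the generic fiber of $U_T$ is constructible, hence open and quasi-compact. These fibers form a descent datum in $\Eqc$. It is not effective, as $\{\eta\}$ is not open in $T$.
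\end{proof}

For the rest of this section we assume (N0)--(N2). These conditions are stable under noetherian affine base change, and (N0) implies that $f$ is surjective.

\begin{lemma}\label{L:dedekind}
\begin{enumerate}[\upshape(i)]
\item Let $V_n$ be distinct DVRs over $S$ with the same fraction field $K$, such that each element of $K^\times$ is a unit in almost all $V_n$. Then a subsequence is bounded.
\item $f$ is submersive for the constructible and the Zariski topology.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use the Kronecker function ring $R=\bigcap V_n(t)\subseteq K(t)$, where $V_n(t)$ is the Gauss extension. It is a Krull domain. For $a,b\in K(t)$ and large $N$, the value of $a+t^Nb$ in each $V_n(t)$ is the minimum of the values of $a$ and $b$. So $R$ is a B\'ezout domain with fraction field $K(t)$. Hence it is a principal ideal domain, and its localizations at maximal ideals are the $V_n(t)$. Now apply (N1).

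(ii) Let $B\subseteq S$ have pro-constructible preimage. If $B$ is not pro-constructible, take $x_n\to\zeta$ as in Lemma~\ref{L:sequence} and DVRs $V_n$ of $\kappa(\zeta)$ centered at $x_n$. By (i), some $f(U)$ contains infinitely many $x_n$. But $B\cap f(U)=f(U\cap f^{-1}B)$ is pro-constructible, so it contains $\zeta$, a contradiction. Specializations lift by (N0), so the Zariski case follows.
\end{proof}

Thus Proposition~\ref{P:criterion} applies. Fix a descent datum $F$ in $\Eqc$. If $W$ is an a.i.c.\ valuation ring which lifts to $X$, then $F$ is a sheaf on $\Spec W$, and we have a map $\mathrm{sp}_W$ from its closed stalk to its generic stalk. A pointwise section over $Y$ is \emph{horizontal} if it is compatible with $\mathrm{sp}_W$ for all such $W$ of rank one over $Y$. By (N0), a horizontal section over a strictly local noetherian scheme is determined by its value at the closed point.

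\begin{lemma}\label{L:local}
Let $T$ be a strictly local noetherian $S$-scheme with closed point $t$. If $F$ is effective over $T^\circ=T\setminus\{t\}$, then every $e\in F_t$ is the value of a horizontal section over $T$.
\end{lemma}
\begin{proof}
Let $G$ be the descended constructible sheaf on $T^\circ$. We need $m\in\Gamma(T^\circ,G)$ such that $\mathrm{sp}_W(e)=m$ for every a.i.c.\ $W$ of rank one which lifts to $X$, has closed point over $t$, and has generic point in $T^\circ$.

Let $\widehat T$ be the completion. Each such $W$ has an extension of rank one which factors through $\widehat T$. The Fujiwara--Gabber theorem \cite[Cor.~1.18~(2)]{BM} says that torsion sheaves have the same cohomology on $T^\circ$ and $\widehat T^\circ$. Applying it to $\mathbb F_2[G]\supseteq G$, and using that $\widehat T^\circ\to T^\circ$ is surjective, we get $\Gamma(T^\circ,G)=\Gamma(\widehat T^\circ,G)$. So we may assume that $T$ is complete.

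There is an embedding $G\subseteq H=\prod_jp_{j*}M_j$, with finitely many finite morphisms $p_j$ and finite constant sheaves $M_j$ \cite[Exp.~IX, Prop.~2.14]{SGA4}. After normalizing, we may assume that the source of $p_j$ is the punctured spectrum of a complete normal local ring $R_j$, finite over $T$. For $w\in L(R_j)$ which lifts, choose an a.i.c.\ extension $W$ of rank one, and let $\sigma_j(w)\in M_j$ be the image of $\mathrm{sp}_W(e)$. Any two extensions have a common extension, so this is well defined.

We claim that $\sigma_j$ is admissible. Let $(w_d)$ be a family in $L_U(R_j)$, choose extensions $W_d$ as above which map to $U$, and put $Y=\Spec\prod W_d$. This scheme is bounded. By \ref{X:products}, the section $e$ over the closed fiber $Y_t$ extends to a section over $Y$. Its image in $M_j$ is a locally constant function on $Y\setminus Y_t$. For an ultrafilter $\mu$, its value at $\eta_\mu$ is $\lim_\mu\sigma_j(w_d)$. This is also its value at the generic point of $W_\mu^\flat$, which is $\sigma_j(\lambda(W_\mu))=\sigma_j(\lim_\mu w_d)$. The claim follows.

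By (N2), $\sigma_j$ has a constant value $m_j$, and $m=(m_j)$ is a section of $H$. Let $W$ be as in the first paragraph. Every lifting of its generic point to $\Spec R_j$ extends to $W$, as $R_j$ is finite over $T$. So $\mathrm{sp}_W(e)=m$ in the stalk of $H$. By (N0), every point of $T^\circ$ is the image of the generic point of such a $W$. Hence $m$ is a section of $G$.
\end{proof}

\begin{proposition}\label{P:global}
Assume that, for every geometric point $\bar x$ of $S$, each $e\in F_{\bar x}$ is the value of a horizontal section $s_e$ over the strict henselization $S_{(\bar x)}$. Then $F$ descends to a constructible sheaf.
\end{proposition}
\begin{proof}
Fix $z\in S$ and a finite extension $K$ of $\kappa(z)$ over which $F$ is a constant finite set $M$. Let $p\colon Z\to S$ be the normalization of $\cl z$ in $K$. It has finite fibers and finite residue field extensions \cite[(33.10)]{Nag}, and the space $|Z|$ is noetherian \cite{Hei}.

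For $x\in\cl\zeta\subseteq Z$ with $x\ne\zeta$, there is a DVR of $\kappa(\zeta)$ centered at $x$. Indeed, the coordinate ring of $\cl\zeta$ has a finite $A$-subalgebra, with the same fraction field, such that $x$ is the only point above its image. Any DVR of $\kappa(\zeta)$ centered at this image will do.

\emph{Step 1: maps on stalks.} For a geometric point $\bar x$ of $Z$, the scheme $Z_{(\bar x)}$ is irreducible and maps to $S_{(\bar x)}$. Let $\rho_{\bar x}(e)\in M$ be the value of $s_e$ at its generic point. The maps $\rho_{\bar x}\colon F_{\bar x}\to M$ are compatible with morphisms of geometric points, so $\rho$ is a morphism of sheaves over each point of $Z$. At the generic point it is the given isomorphism.

Let $W$ be an a.i.c.\ valuation ring of rank one over $Z$ which lifts to $X$, with closed point $\bar x$ and generic point $\bar y$. It gives compatible maps $Z_{(\bar y)}\to Z_{(\bar x)}$ and $S_{(\bar y)}\to S_{(\bar x)}$, and the first preserves generic points. By uniqueness, $s_e$ pulls back to $s_{\mathrm{sp}_W(e)}$. Thus
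\begin{equation}\label{E:rho}
\rho_{\bar y}\circ\mathrm{sp}_W=\rho_{\bar x}.
\end{equation}

\emph{Step 2: $\rho$ is a morphism of sheaves on $X_Z$.} Let $Y$ be an affine scheme over $U_Z$ and $s$ a section of $F$ over $Y$. We must show that $\varphi=\rho(s)\colon|Y|\to M$ is locally constant. A constructible function on the spectrum of a valuation ring can only jump along a subquotient of rank one. So by \eqref{E:rho} it is enough to show that $\varphi$ is locally constant in the constructible topology.

Let $y_0\in Y$ lie over $z_0\in Z$, and put $m=\varphi(y_0)$. The preimage of $\cl{z_0}$ is constructible, and $\varphi$ is locally constant on the fiber over $z_0$. After replacing $Y$ with an affine open neighborhood of $y_0$ in that preimage, we may assume that $\varphi=m$ on this fiber. Let $B\subseteq Z$ be the image of $\{\varphi\neq m\}$. As $z_0\notin B$, it suffices to prove that $B$ is pro-constructible.

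If not, take $x_n\to\zeta\notin B$ as in Lemma~\ref{L:sequence}, and $y_n\in Y$ over $x_n$ with $\varphi(y_n)\ne m$. Choose DVRs of $\kappa(\zeta)$ centered at the $x_n$. By Lemma~\ref{L:dedekind}(i), after passing to a subsequence, they have a.i.c.\ extensions $W_n$ of rank one which map to one $U'$. We may assume that the residue field $k_n$ of $W_n$ contains $\kappa(y_n)$ over $\kappa(x_n)$.

The $Z$-scheme $P=\Spec\prod W_n$ is bounded, and there is a $Z$-morphism $\Spec\prod k_n\to Y$. By \ref{X:products}, the pull-back of $s$ extends to a section $\tilde s$ over $P$. Put $\psi=\rho(\tilde s)$. By \eqref{E:rho} we have $\psi(\eta_n)=\psi(\xi_n)=\varphi(y_n)\neq m$.

Let $\mu$ be a nonprincipal ultrafilter. The fiber of $P$ over $\zeta$ contains all the $\eta_n$. It also contains the whole component $P_\mu$, since a nonzero function on $\cl\zeta$ is a unit in almost all $W_n$. As $\psi$ is locally constant on this fiber, $\psi(\xi_\mu)=\psi(\eta_\mu)\neq m$. But $\psi(\xi_\mu)$ is the value of $\varphi$ at a point of $Y$ over $\zeta$, which contradicts $\zeta\notin B$.

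\emph{Step 3: an embedding.} Direct images under integral morphisms commute with base change \cite[Exp.~VIII, Cor.~5.6]{SGA4}. So $\rho$ gives a morphism of descent data $F\to f^*p_*M$. On the stalk at $\bar x$, its components are the maps $\rho$ at the liftings of $\bar x$ to $Z$.

Let $N\subseteq Z$ be the locus where $\rho$ is not injective. Its preimage in $X_Z$ is constructible by Step~2. Hence $p(N)$ has pro-constructible preimage in $X$, and is pro-constructible by Lemma~\ref{L:dedekind}(ii). It does not contain $z$, so $F\to f^*p_*M$ is injective over a dense open subset of $\cl z$. By noetherian induction, finitely many such subsets cover $S$. Thus $F$ embeds in a finite product of effective descent data, and we conclude by Proposition~\ref{P:criterion}(iii) and (iv).
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{T:noeth}]
It is enough to treat $T=S$. If $\dim S\le n$, then the punctured spectra of the strict henselizations have dimension less than $n$. So Lemma~\ref{L:local} and Proposition~\ref{P:global} prove the finite-dimensional case by induction on $n$. Noetherian local rings have finite dimension, so one more application of the two results gives the general case.
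\end{proof}

\section{Morphisms locally of finite type}

In this section, $S$ is noetherian. We reduce the conditions of the previous sections to the lifting of individual valuations when $f$ is locally of finite type.

\begin{xpar}[Toric valuations]
Let $R$ be a two-dimensional regular local ring with regular parameters $u,v$. Every nonzero element of $R$ is a finite sum of distinct monomials $u^iv^j$ with unit coefficients. Given nonnegative weights for $u$ and $v$ in an ordered group, the least weight of a monomial in such a sum defines the \emph{monomial valuation} with these weights. We write $w_t$ for the one with weights $(1-t,t)$, where $0\le t\le1$.

A point of $\Val(\Spec R)$ is \emph{toric} if $u$ and $v$ are nonzero nonunits in it and have $\Z$-linearly independent values. By the expansion above, it is then the monomial valuation for a total order on $\Z^2$. Its value group is $\Z^2$, ordered lexicographically or by an irrational linear form. A \emph{toric valuation over $S$} is one arising from some $(R,u,v)$ with $R$ over $S$.
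\end{xpar}

\begin{theorem}\label{T:toric}
Let $S$ be noetherian and let $f\colon X\to S$ be locally of finite type. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $f_T$ is of effective $\Eqc$-descent for every locally noetherian $T\to S$.
\item $f_T$ is of effective descent for double covers whenever $T$ is the spectrum of a regular local ring of dimension $\le2$.
\item Every toric valuation over $S$ lifts to $X$.
\end{enumerate}
\end{theorem}

Let $(R,\m)$ be an excellent local domain. A \emph{divisorial valuation} of $R$ is a DVR of its fraction field which dominates $R$ and is essentially of finite type over it. These exist unless $R$ is a field, as one sees on the normalized blow-up of $\m$. Let $R\to R'$ be a local homomorphism to a two-dimensional regular local ring with parameters $u,v$, such that $\m R'=(u^av^b)$ with $a,b>0$. We call the continuous path $t\mapsto\lambda(w_t)$ in $L(R)$ a \emph{segment}.

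\begin{lemma}\label{L:segments}
Let $R$ be a complete normal noetherian local ring. A function on a subset of $L(R)$ which is defined and constant on each segment takes the same value at all divisorial valuations.
\end{lemma}
\begin{proof}
Given two divisorial valuations, choose a normalized blow-up $P\to\Spec R$ on which both are local rings and $\m\cO_P$ is invertible. The closed fiber $E$ is connected by Zariski's theorem. If the two values differ, we can partition the components of $E$ into two nonempty unions $E',E''$ with no value in common. Let $z$ be a generic point of $E'\cap E''$.

The punctured spectrum of $\widehat\cO_{E,z}$ is disconnected. It is defined by one equation in $\widehat\cO_{P,z}$, which is a domain by excellence. In a complete local domain of dimension $\ge3$ this is impossible, by Grothendieck's connectedness theorem \cite[Exp.~XIII, Thm.~2.1]{SGA2}. So $\dim\cO_{P,z}=2$.

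Take a resolution of $\cO_{P,z}$ on which the preimage of $E$ has strict normal crossings \cite{Lip}. This preimage is connected and contains the strict transforms of all components of $E$ through $z$. Two components which cross are joined by a segment. So the function takes the same value on all of them, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:toric}]
The implication (i)$\implies$(ii) is clear.

(ii)$\implies$(iii). By Lemma~\ref{L:lift}, DVRs lift. Let $V$ be toric for $(R,u,v)$. Blowing up its center amounts to running Euclid's algorithm on the values of $u$ and $v$. After finitely many steps, and possibly an interchange of $u$ and $v$, the ratio $\theta$ of the value of $v$ to that of $u$ is irrational or infinite. By Lemma~\ref{L:N2}, admissible functions for $R$ are constant. The points of $L(R)$ given by the DVRs $R/(u)$ and $R/(v)$ both lift.

Let $\theta$ be irrational. A point $w\in L(R)$ with $w(v)=\theta w(u)$ is equal to $V$. So if $V$ does not lift, then the indicator function of $\{w(v)<\theta w(u)\}$ is admissible and nonconstant, which is absurd.

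Let $\theta=\infty$, and let $w_\infty$ be the point given by $R/(v)$. Its indicator function is not admissible, so $w_\infty$ is not isolated in some $L_U(R)$. Write $w_\infty=\lim_\mu w_d$ with $w_d\in L_U(R)\setminus\{w_\infty\}$. Then $w_d(v)$ is finite and tends to infinity, while $w_d(u)$ tends to $1$. The ultraproduct of the $w_d$ is therefore an extension of $V$, and it lifts to $U$.

(iii)$\implies$(i). We verify the conditions of Theorem~\ref{T:noeth}. A DVR $D$ with uniformizer $u$ has a toric valuation of $D[v]_{(u,v)}$ as an extension, which gives (N0). In particular $f$ is surjective, and (N1) follows from generic flatness. For (N2), let $\sigma$ be an admissible function for $R$. We may assume that $R$ is not a field.

\emph{Step 1: divisorial valuations.} Consider a segment coming from $(R',u,v)$. A nontrivial Laurent monomial in $u,v$ has value zero for at most one $w_t$. So every cluster point of a family of distinct $w_t$ is toric, and each $w_t$ is itself toric or discrete. Thus all points in the closure of $\{w_t\}$ in $\Val(\Spec R')$ lift. By Corollary~\ref{C:open} and compactness, they lift to one $U$. Hence $\sigma$ is continuous, and so constant, on the segment. By Lemma~\ref{L:segments}, $\sigma$ has one value $c$ at all divisorial valuations of $R$.

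\emph{Step 2: approximation.} Let $V\in\Val^\circ(R)$ lift to $U$ and have support $\p$. By Lemma~\ref{L:tower}, it is the limit of a sequence of divisorial valuations of $R/\p$. Almost all of them lift to $U$ by Corollary~\ref{C:open}. So $\sigma(\lambda(V))=\sigma(\lambda(D))$ for some divisorial valuation $D$ of $R/\p$. If $\p=0$, this value is $c$. It remains to find, for $\p\neq0$ and such a $D$, a toric valuation $V'$ with support $0$ in $R$ and $\lambda(V')=\lambda(D)$.

\emph{Step 3: construction of $V'$.} Let $D_1$ be a divisorial valuation of $R_\p$. Its residue field is finitely generated over $\kappa(\p)$. So $D$ extends to a DVR $D_2$ of this field, essentially of finite type over $D$: take a Gauss extension and normalize. Let $V'\subseteq D_1$ be the preimage of $D_2$. Then $\lambda(V')=\lambda(D)$.

Choose a finitely generated $R$-algebra $B\subseteq V'$, with centers $\q_1\subset\q_2$ of $D_1$ and $V'$, so large that $B_{\q_1}=D_1$ and $(B/\q_1)_{\q_2}=D_2$. As $B$ is catenary, $B_{\q_2}$ has dimension two. Let $R'$ be the local ring at the center of $V'$ on a resolution of $B_{\q_2}$, and let $\q\subset R'$ be the center of $D_1$. Then $R'_\q=D_1$ and $R'/\q=D_2$. So $R'$ has regular parameters $u,v$ with $\q=(v)$, and $V'$ is toric for them.
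\end{proof}

The same lemma gives a simple sufficient condition for arbitrary morphisms.

\begin{corollary}\label{C:S}
Let $S$ be noetherian. If $f\colon X\to S$ satisfies \textup{(S)}, then $f_T$ is of effective $\Eqc$-descent for every locally noetherian $T\to S$.
\end{corollary}
\begin{proof}
Conditions (N0) and (N1) are clear. Every sequence in $L(R)$ has a subsequence in one of the compact sets $L_U(R)$, so an admissible function is sequentially continuous on $L(R)$. It is thus constant on segments, and hence on divisorial valuations. Composing valuations as in Step~3, we can write any point of $L(R)$ as $\lambda(V)$ with $V$ of support $0$. By Lemma~\ref{L:tower} it is the limit of a sequence of divisorial valuations. This proves (N2).
\end{proof}

Finally, we obtain a converse to Rydh's theorem.

\begin{theorem}\label{T:converse}
Let $S$ be noetherian and let $f\colon X\to S$ be locally of finite type. The following are equivalent.
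\begin{enumerate}[\upshape(i)]
\item $f$ is of universal effective descent for $\E$, $\Eqc$, $\Efin$ or double covers.
\item $f$ is universally subtrusive.
\item Some $U\to S$ is a v-cover.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (i), condition (S) holds by Proposition~\ref{P:necessary}. By Lemma~\ref{L:tower}, every $V\in\Val(S)$ is the limit of a sequence of valuation rings of rank $\le1$. A subsequence lifts to one $U$, and hence so does $V$. Thus each of (i) and (ii) implies that all valuation rings lift. By Corollary~\ref{C:open} and compactness they lift to one $U$, which is (iii). Conversely, (iii) implies (ii), and it implies (i) for all four categories by Theorem~\ref{T:general}.
\end{proof}

\section{Examples}

In this section, we separate the classes of morphisms considered above.

\begin{example}[A universal submersion which is not of effective descent]\label{E:plane}
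Let $S=\Spec k[x,y]$ for a field $k$, and let
\[
X=V(y)\amalg D(x)\amalg\coprod_{n\ge1}X_n,\qquad X_n=\Spec k[x,y,z]/(yz-x^n).
\]
Then $f$ is surjective and locally of finite type. Suppose that a valuation ring $W$ does not lift. Then $x$ is not a unit, $y\neq0$, and $y$ divides no power of $x$. So $y$ lies in the prime $\p=\bigcap_nx^nW$ and $x$ does not. Thus $W_\p$ maps to $D(x)$ and $W/\p$ maps to $V(y)$. By \ref{X:facts}(b) and (c), $f$ is universally submersive.

Let $h_X$ be the indicator function of the origin in the component $V(y)$ of $X$. Its coboundary is locally constant on $X\times_SX$, because $V(y)\times_SX_n$ lies over the origin. Suppose that the twist descends. The resulting double cover is trivial over $D(x)$, hence trivial. So there is a function $h$ on $|S|$ such that $h-h_X$ is locally constant on $X$. Now $X_1$ and $D(x)$ are connected, and their images meet and cover $S$. So $h$ is constant. Then $h_X$ is constant on $V(y)$, which is false. Hence $f$ is not of effective descent for $\Efin$, $\Eqc$ or $\E$.

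The toric valuation with $y\in\bigcap_n(x^n)$ does not lift, so $f$ is not universally subtrusive. The equivalence of universal submersiveness and universal subtrusiveness in \cite[Thm.~2.8, Cor.~2.10]{Ryd} should therefore be read with $f$ quasi-compact. We have not used it.
\end{example}

\begin{example}[Effective descent without universal submersiveness]\label{E:space}
Let $S=\A^3_k$, and let $\alpha\in\mathbb R_{>0}^3$ have $\mathbb Q$-linearly independent coordinates. For $m\in\Z^3$, write $m=m^+-m^-$ with $m^\pm\in\mathbb N^3$ of disjoint supports. Put
\[
X=\coprod_{\langle m,\alpha\rangle<0}\Spec k[x_1,x_2,x_3,z]/(x^{m^-}z-x^{m^+}).
\]
A valuation $w$ fails to lift if and only if $w(x^{m^+})<w(x^{m^-})$ for all these $m$. This forces the values $w(x_j)$ to be finite and linearly independent, so every valuation with value group $\Z^2$ lifts. By Theorem~\ref{T:toric}, constructible sheaves descend along $f$ after every noetherian base change. However, the rank one monomial valuation with weights $\alpha$ does not lift. So $f$ is not universally submersive, and no $U\to S$ is an arc-cover.
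\end{example}

\begin{example}\label{E:Z}
Let $S=\Spec\Z$. For a set $B$ of primes, let $X_B$ be obtained by inverting the primes outside $B$. Let $X_0=\Spec\prod_p\mathbb F_p$, which is zero-dimensional and surjects onto $S$.
\begin{enumerate}[(a)]
\item Let $X=X_0\amalg\coprod_BX_B$, where $B$ runs through the sets with $\sum_{p\in B}1/p<\infty$. Every infinite set of primes contains an infinite such $B$, so (S) holds. Condition (C) holds because $f(X_0)=S$. Thus $f$ is of universal effective $\E$-descent. But no $U$ lifts all the rings $\Z_{(p)}$, so no $U\to S$ is an arc-cover.
\item Let $X=X_0\amalg\coprod_p\Spec\Z_{(p)}$. Then $f$ is universally subtrusive, but (N1) fails for $R=\Z$. By the proof of Theorem~\ref{T:noeth}, $f$ is not of effective $\Eqc$-descent. So the quasi-compactness in \cite[Thm.~5.17]{Ryd} cannot simply be omitted.
\item Let $X=\coprod_BX_B$, where $B$ runs through a maximal almost disjoint family of infinite sets which covers all primes and has cardinality $\mathfrak c=2^{\aleph_0}$. Then (S) holds by maximality. Condition (C) fails: we can prescribe a constant in $\{0,1\}$ on each $B$ in $2^{\mathfrak c}$ ways, and there are only $\mathfrak c$ functions $S\to\{0,1\}$. So $\Eqc$-descent along this faithfully flat morphism is effective after every noetherian base change, by Corollary~\ref{C:S}, but not after every base change.
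\end{enumerate}
\end{example}

\begin{example}[Universal effective descent with no surjective $U$]
Let $S=\Spec\C[t]$, and let $\mu$ be a uniform ultrafilter on the set $\C$. Put
\[
X_\mu=\coprod_{B\notin\mu}\Spec\C\bigl[t,(t-a)^{-1}:a\notin B\bigr].
\]
No $U$ surjects onto $S$. Countable sets are not in $\mu$, so (S) holds. Suppose that a family $(s_B)_{B\notin\mu}$ violates (C). Call $B'\subseteq\C$ trivial if some function on $B'$ differs from $s_B$ at only finitely many points of $B\cap B'$, for each countable $B$. The trivial sets form an ideal which contains every $B\notin\mu$. It does not contain $\C$, since an infinite set of disagreement has a countably infinite subset.

So $\mu$ is determined by the functions $s_B$ with $B$ countable. Up to renaming their values, there are at most $2^{\mathfrak c}$ such systems, while there are $2^{2^{\mathfrak c}}$ uniform ultrafilters. Hence $X_\mu\to S$ is of universal effective $\E$-descent for all but at most $2^{\mathfrak c}$ of them.
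\end{example}

We have not settled the following.

\begin{question}
Do (S) and (C) characterize universal effective descent over noetherian schemes of infinite dimension? Over an arbitrary base, which condition should replace (T) to make Theorem~\ref{T:general} an equivalence?
\end{question}

\end{document}
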